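\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[subsection]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\GSpin}{\mathsf{GSpin}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}
\title{Finite groups of Lie type and generic division algebras}
\author{Claude}
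\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in the defining characteristic, linear quotients by finite projective
general linear, unitary and symplectic groups are stably birational to centers of generic
division algebras. We prove stable rationality for several series of finite simple groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, a power $q$ of $p$, and put $k=\bar\F_p$. For a smooth linear algebraic
group $\sH$ over $k$, possibly finite, let $B\sH$ be the stable birational type of $W/\sH$,
where $W$ is any generically free representation. We write $\sim$ for stable birational
equivalence. If $B\sH$ is stably rational, or only retract rational, its unramified
cohomology vanishes in all positive degrees.

Bogomolov conjectured that linear quotients by finite simple groups are stably rational
over $\mathbb C$ \cite{bog}. Bogomolov, Petrov and Tschinkel \cite{bpt} conjectured that the
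unramified stable cohomology of these groups vanishes over every algebraically closed field.
Vanishing in degree two over $\mathbb C$ is known \cite{bmp,kun}, and Scavia, Tschinkel and
Zhang have recently proved rationality for the alternating groups over all fields \cite{stz}.
For groups of Lie type, the first case to consider is the following.

\begin{ques}\label{ques}
Let $G$ be a finite group of Lie type in characteristic $p$, for instance a simple one.
Is $BG$ stably rational over $\bar\F_p$?
\end{ques}

The main theorem of \cite{bpt} gives a positive answer for $\SL_n(\F_q)$, $\Sp_{2n}(\F_q)$
and their twisted forms. Its proof combines Lang's theorem with the triviality of torsors
under $\SL_n$ and $\Sp_{2n}$. It does not apply to the quotients of these groups by a
nontrivial center. We determine what happens for such quotients.

For $e$ prime to $p$ put
$$
Z(n,e):=B(\GL_n/\mu_e),\qquad Z_n:=B\PGL_n .
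$$
Thus $Z_n$ is the type of the center of the generic division algebra of degree $n$, and
$Z(n,e)$ is its analogue for algebras of exponent dividing $e$. If $p\nmid n$ then
$\GL_n/\mu_n\simeq\PGL_n\times\Gm$, so that $Z(n,n)\sim Z_n$. We use a sign $\epsilon$ to
treat linear groups ($\epsilon=1$) and unitary groups ($\epsilon=-1$) together. The finite
groups $\PGL_n^\epsilon(\F_q)$, $\PSL_n^\epsilon(\F_q)$ and $\PSp_{2n}(\F_q)$ are the
quotients of the corresponding finite matrix groups by their scalars. We denote the special
Clifford group by $\GSpin_n$. Our main result is:

\begin{thm}\label{thm:main}
Over $k$, the following hold.
\begin{enumerate}
\item $B\PGL^\epsilon_n(\F_q)\sim Z(n,d)$, where $d=\gcd(n,q-\epsilon)$. In particular,
$$
B\PGL_n(\F_q)\sim Z_n\quad\text{if } q\equiv1 \pmod n .
$$
\item $B\PSp_{2n}(\F_q)\sim Z(2n,2)$, for every odd $q$.
\item $B\GSpin_n(\F_q)\sim B\Spin_n$, for every odd $q$ and every nondegenerate quadratic
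form of dimension $n\ge3$ over $\F_q$.
\end{enumerate}
\end{thm}

Hence, for $p\nmid n$, the stable form of Procesi's problem on $Z_n$ is \emph{equivalent} to
the stable Noether problem for one finite group. For algebras of exponent two and degree at
least four, this group can be taken to be simple. Stable rationality of $Z_n$ is known for
$n\mid420$, by work of Procesi, Formanek, Bessenrodt--Le Bruyn, Katsylo and Schofield (see
\cite[\S9.8]{lorenz}, and \cite{belmans} for rationality in degree five). Retract
rationality of $B\Spin_n$ is known for $n\le16$ \cite{merk}. Both problems are open in
general.

The same method gives positive answers to Question~\ref{ques}.

\begin{thm}\label{thm:pos}
Let $m$ be the largest divisor of $n$ all of whose prime factors divide $q-\epsilon$. Then
$BG$ is stably rational over $k$ for
\begin{enumerate}
\item $G=\Omega_n(\F_q)$, with $n\ge3$ and $nq$ odd, and $G=\Omega^\pm_n(\F_q)$, with $n\ge4$
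even and $q$ arbitrary;
\item $G=\PSp_{2n}(\F_q)$, with $q$ odd and $4\nmid n$;
\item $G=\PGL_n^\epsilon(\F_q)$, with $m\mid420$;
\item $G=\PSL_n^\epsilon(\F_q)$, with $m\le3$.
\end{enumerate}
It is retract rational for $G=\PSp_{2n}(\F_q)$, with $q$ odd and $8\nmid n$, and for
$G=\PSL_n^\epsilon(\F_q)$, with $m$ squarefree.
\end{thm}

The case of odd $n$ in (1) is due to Kemper \cite{kemper}, who also treats certain other
subgroups of orthogonal groups. The case $m=1$ of (3) and (4) is in \cite{bpt}. For all the
groups listed, the entire unramified cohomology of the invariant field vanishes in positive
degrees, and not only the part coming from group cohomology.

One implication of Theorem~\ref{thm:main} extends to all types.

\begin{thm}\label{thm:ret}
Let $\sG$ be a split simply connected simple group over $\F_p$ whose Weyl group has order
prime to $p$, and let $C\subset\sG(k)$ be a central subgroup. There is a power $q_0$ of $p$
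such that, for every power $q$ of $q_0$, retract rationality of $B(\sG(\F_q)/C)$ implies
retract rationality of $B(\sG/C)$.
\end{thm}

For example, a positive answer to Question~\ref{ques} for the simple groups $E_8(q)$, with
$p\ge7$, would imply retract rationality of $B\mathsf E_8$.

These results fall short of deciding the conjectures of \cite{bog} and \cite{bpt}, and they
say nothing about characteristic zero. They show that Question~\ref{ques} cannot be answered
for all classical groups without solving the rationality problems for generic algebras and
for spin groups.

The paper is organized as follows. In Section~\ref{sect:gen} we use Lang's theorem to fiber
the quotient by a finite group of Lie type over the quotient by a connected group. In
Section~\ref{sect:alg} we collect what we need about generic algebras.
Section~\ref{sect:class} proves Theorem~\ref{thm:main}, and Section~\ref{sect:rat} proves
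Theorem~\ref{thm:pos}. In Section~\ref{sect:red} we prove Theorem~\ref{thm:ret}, by
reduction of torsors to finite subgroups.

\section{The Lang fibration}\label{sect:gen}

An action is called \emph{generically free} if it makes a dense open subset into a torsor.
Quotients are taken birationally. We use the no-name lemma throughout: if $\sH$ acts
generically freely on $X$ and linearly on $W$, then $(X\times W)/\sH$ is birational to a
vector bundle over $X/\sH$. This holds over any field.

A generically free representation $W$ of $\sH$ gives a \emph{generic torsor} $E$ over
$K=k(W)^{\sH}$. For an $\sH$-variety $Y$ we write $Y_E$ for the twist of $Y$ by $E$. It is the
generic fiber of $(Y\times W)/\sH\to W/\sH$. For a subgroup $S\subset\sH$, the variety
$E/S=(\sH/S)_E$ has a rational point if and only if $E$ reduces to $S$.

A variety is \emph{retract rational} if the identity map of a dense open subset factors
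through an open subset of an affine space. This property depends only on the stable
birational type.

Now let $\sG$ be a connected reductive group over $k$, and $F$ the Frobenius endomorphism of
an $\F_q$-structure on it. Let $C\subset\sG^F$ be a subgroup which is central in $\sG$, and put
$$
\sH=\sG/C,\qquad G=\sG^F/C .
$$
The group $\sH$ acts on $\sG$ by conjugation. Thus an $\sH$-torsor $E$ defines an inner form
$\sG_E$.

\begin{prop}\label{prop:lang}
Let $W$ be a generically free representation of $\sH$, with generic torsor $E$ over $K$. The
generic fiber $E/G$ of the map
$$
W/G\longrightarrow W/\sH
$$
is a torsor under $\sG_E$. If $E$ reduces to $G$, then $BG\sim(\sG\times W)/\sH$, where $\sH$
acts on $\sG$ by conjugation. If in addition $\sG_E$ is $K$-rational, then $BG\sim B\sH$.
\end{prop}

\begin{proof}
Let $Y$ be the variety $\sG$ with the action
$$
h*x=h\,x\,F(h)^{-1}.
$$
Since $C$ is central and fixed by $F$, this is an action of $\sH$. It is transitive by Lang's
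theorem \cite{lang}, and the stabilizer of $1$ is $G$. The orbit map is \'etale, because
$dF=0$. Hence $Y\simeq\sH/G$ as an $\sH$-variety, and $Y_E\simeq E/G$.

Left multiplication $\sG\times Y\to Y$ is simply transitive. It is $\sH$-equivariant, since
$$
(hgh^{-1})(h*x)=h*(gx).
$$
Twisting by $E$ makes $Y_E$ a torsor under $\sG_E$. If $E$ reduces to $G$, this torsor has a
point and is isomorphic to $\sG_E$. Both remaining claims follow, as $W$ is a faithful
representation of $G$.
\end{proof}

\begin{lemm}\label{lemm:ext}
Let $1\to\sN\to\sH\to\sH'\to1$ be an exact sequence of smooth linear groups. Assume that a
generic $\sH'$-torsor $E'$ over $K$ lifts to an $\sH$-torsor $E$, and that
$\sN_E\simeq\GL_1(A)$ for a product $A$ of central simple $K$-algebras. Then $B\sH\sim B\sH'$.
\end{lemm}

\begin{proof}
Let $W'$ be the representation giving $E'$, and let $W$ be a generically free representation
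of $\sH$. Since $E'=E/\sN$, the generic fiber of $(W\times W')/\sH\to W'/\sH'$ is birational to
$W_E/\sN_E$. Both $W_E$ and $A$ are generically free representations of $\GL_1(A)$. By the
no-name lemma, the fiber is stably birational over $K$ to $A/\GL_1(A)$, which is a point.
\end{proof}

\section{Generic algebras}\label{sect:alg}

A torsor under $\GL_n/\mu_e$ determines a central simple algebra $A$ of degree $n$. The group
$\GL_n/\mu_e$ is a central extension of $\PGL_n$ by $\Gm$, and the obstruction to lifting the
$\PGL_n$-torsor of an algebra $A$ is the Brauer class $e[A]$.

The next two lemmas are known in substance. The first is a form of the reduction of Katsylo
and Schofield, and the second goes back to Saltman \cite{saltman}. We include the proofs.

\begin{lemm}\label{lemm:primary}
Let $p\nmid e$ and $d=\gcd(n,e)$. For a prime $\ell$, denote by $n_\ell$ and $d_\ell$ the
$\ell$-parts of $n$ and $d$. Then
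$$
Z(n,e)\sim Z(n,d)\sim\prod_{\ell\mid d}Z(n_\ell,d_\ell).
$$
\end{lemm}

\begin{proof}
Consider the fiber product of $\GL_n/\mu_e$ and $\GL_n/\mu_d$ over $\PGL_n$. Both projections
have central kernel $\Gm$. Every torsor lifts along either one, since $e[A]=0$ is equivalent
to $d[A]=0$ for an algebra of degree $n$. Lemma~\ref{lemm:ext} gives the first equivalence.

For the second, put
$$
\sH=\Big(\GL_n\times\prod_{\ell\mid d}\GL_{n_\ell}\Big)\big/\mu_d .
$$
Here $\mu_d=\prod\mu_{d_\ell}$ maps to the scalars of $\GL_n$ by inclusion, and to those of
$\GL_{n_\ell}$ through its $\ell$-th factor. There are two surjections
$$
\GL_n/\mu_d\longleftarrow\sH\longrightarrow\prod_{\ell\mid d}\GL_{n_\ell}/\mu_{d_\ell},
$$
with kernels $\prod\GL_{n_\ell}$ and $\GL_n$. By Lemma~\ref{lemm:ext} it is enough to show that
torsors lift along both.

The group $\sH$ is a central extension of $(\GL_n/\mu_d)\times\prod\PGL_{n_\ell}$ by
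$\prod\Gm$. For a torsor with algebras $A$ and $(A_\ell)$, the obstruction to lifting has
components $[A_\ell]-\alpha_\ell$, where $\alpha_\ell$ is the $\ell$-primary part of $[A]$. The
index of $\alpha_\ell$ divides $n_\ell$. Given $A$, we can therefore choose the $A_\ell$ so that
the obstruction vanishes.

Likewise, $\sH$ is a central extension of $\PGL_n\times\prod\GL_{n_\ell}/\mu_{d_\ell}$ by $\Gm$,
with obstruction $[A]-\sum[A_\ell]$. Given the $A_\ell$, take for $A$ a matrix algebra over
$\bigotimes A_\ell$.
\end{proof}

\begin{lemm}\label{lemm:sp}
Let $p$ be odd. Then $B(\Sp_{2n}/\mu_2)\sim Z(2n,2)$. Moreover, $B\SO_n$, $Z(2,2)$ and
$Z(4,2)$ are stably rational.
\end{lemm}

\begin{proof}
The group $\sH=\GL_{2n}/\mu_2$ acts linearly on the space $\Lambda$ of alternating forms. It has
an open orbit, with stabilizer $\Sp_{2n}/\mu_2$. For $W$ generically free,
$(\Lambda\times W)/\sH$ is thus birational both to $W/(\Sp_{2n}/\mu_2)$ and to a vector bundle
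over $W/\sH$.

The quotient of the space of $n\times n$ matrices by $\SO_n$ is birational to the variety
$w^2=\det(s)$, with $s$ a symmetric matrix. This equation is linear in $s_{11}$, so that
$B\SO_n$ is stably rational. Finally, $\Sp_2/\mu_2\simeq\SO_3$ and $\Sp_4/\mu_2\simeq\SO_5$.
\end{proof}

\section{Stable birational types for classical groups}\label{sect:class}

We prove Theorem~\ref{thm:main} by applying Proposition~\ref{prop:lang} three times.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\sG=\GL_n$, with $F(g)=g^{(q)}$ if $\epsilon=1$ and $F(g)={}^t(g^{(q)})^{-1}$ if
$\epsilon=-1$. The scalars fixed by $F$ form the group $C=\mu_{q-\epsilon}$. Thus
$G=\PGL^\epsilon_n(\F_q)$ and $\sH=\GL_n/\mu_{q-\epsilon}$. The inner form $\sG_E$ is $\GL_1(A)$,
for a central simple algebra $A$. It is rational, and its torsor $E/G$ has a point by
Hilbert's Theorem 90. Hence $BG\sim Z(n,q-\epsilon)$, and Lemma~\ref{lemm:primary} applies.
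\end{proof}

In the symplectic case, inner forms do have nontrivial torsors, and we must construct a
point. For odd $p$, fix a quaternion subgroup $Q_8\subset\SL_2(\F_p)$. It gives a subgroup
$Q_8\wr\mathfrak S_n\subset\Sp_{2n}(\F_p)$.

\begin{lemm}\label{lemm:q8}
Let $p$ be odd. Every torsor under $\Sp_{2n}/\mu_2$, over any field $K\supset k$, reduces to
$S=(Q_8\wr\mathfrak S_n)/\mu_2$.
\end{lemm}

\begin{proof}
The twisted group has a maximal torus defined over $K$. The torsor therefore reduces to the
normalizer of the diagonal torus, and hence to a torsor $E$ under
$\mathsf M=(\SL_2\wr\mathfrak S_n)/\mu_2$. Put $V_4=Q_8/\mu_2$. Then
$$
\mathsf M/S=(\PGL_2/V_4)^n,
$$
and $\mathsf M$ acts on it through $\PGL_2\wr\mathfrak S_n$. A torsor under the latter group
amounts to an \'etale $K$-algebra $L$ of degree $n$ and a $\PGL_2$-torsor $E'$ over $L$. In these
terms,
$$
E/S\simeq R_{L/K}(E'/V_4).
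$$
In characteristic different from two, every quaternion algebra has a pair of anticommuting
generators. Also, all Klein four-subgroups of $\PGL_2(k)$ are conjugate. So $E'$ reduces to
$V_4$, and $E/S$ has a $K$-point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\sG=\Sp_{2n}$ and $C=\mu_2$. By Lemma~\ref{lemm:q8}, the generic torsor reduces to
$S\subset G=\PSp_{2n}(\F_q)$. The inner form $\sG_E$ is the group $\Sp(A,\sigma)$ of an algebra
with symplectic involution. The Cayley transform $y\mapsto(1+y)(1-y)^{-1}$ makes it birational
to its Lie algebra. Hence $BG\sim B(\Sp_{2n}/\mu_2)\sim Z(2n,2)$, by Lemma~\ref{lemm:sp}.
\end{proof}

\begin{lemm}\label{lemm:so}
Let $q$ be odd, and let $\SO_n$ be the special orthogonal group of a nondegenerate form over
$\F_q$. Let $D\subset\SO_n(\F_q)$ be the group of even sign changes in an orthogonal basis
defined over $\F_q$. Every $\SO_n$-torsor over a field $K\supset k$ reduces to $D$, and
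$B\SO_n(\F_q)$ is stably rational.
\end{lemm}

\begin{proof}
The first claim is diagonalization of quadratic forms. Inner forms of $\SO_n$ are rational, by
the Cayley transform. Proposition~\ref{prop:lang} gives $B\SO_n(\F_q)\sim B\SO_n$, and we apply
Lemma~\ref{lemm:sp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Take $\sG=\GSpin_n$ and $C=1$, and use the central extension
$$
1\to\Gm\to\GSpin_n\to\SO_n\to1 .
$$
Let $\bar E$ be the $\SO_n$-torsor induced by $E$. The projection to $\SO_n$ is equivariant for
the actions $*$ of Proposition~\ref{prop:lang}. After twisting, it presents $E/G$ as a
$\Gm$-torsor over $\bar E/\SO_n(\F_q)$. The base has a $K$-point by Lemma~\ref{lemm:so}, and
therefore so does $E/G$. The group $\sG_E$ is a $\Gm$-torsor over the rational group
$(\SO_n)_{\bar E}$, so it is rational. Thus $BG\sim B\GSpin_n$.

Finally, $\GSpin_n/\Spin_n\simeq\Gm$. So $W/\Spin_n$ is generically a $\Gm$-torsor over
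$W/\GSpin_n$, and $B\Spin_n\sim B\GSpin_n$.
\end{proof}

\section{Rationality results}\label{sect:rat}

We first deduce the parts of Theorem~\ref{thm:pos} that follow from Theorem~\ref{thm:main}.

Let $G=\PSp_{2n}(\F_q)$. By Lemma~\ref{lemm:primary}, $BG\sim Z(2^a,2)$, where $2^a$ is the
$2$-part of $2n$. This is stably rational for $a\le2$, by Lemma~\ref{lemm:sp}. For $a=3$ we use
the theorem of Saltman and Tignol \cite{st} that $B(\Sp_8/\mu_2)$ is retract rational in
characteristic different from two.

Let $G=\PGL^\epsilon_n(\F_q)$, with $m\mid420$. By Lemma~\ref{lemm:primary}, $BG$ is a product of
types from the list
$$
Z_2,\quad Z_3,\quad Z_4,\quad Z_5,\quad Z_7,\quad Z(4,2).
$$
The first five are stably rational over any field \cite[\S9.8]{lorenz}, and the last one is
covered by Lemma~\ref{lemm:sp}.

It remains to treat $\Omega_n$ and $\PSL_n^\epsilon$. For these groups the inner form $\sG_E$ need
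not be rational.

\begin{prop}
The groups in Theorem~\ref{thm:pos}(1) have stably rational $BG$.
\end{prop}

\begin{proof}
Assume first that $q$ is odd. If $n$ is even and the determinant of the form is not a square,
then $-1$ has nontrivial spinor norm. In that case $\SO_n(\F_q)=G\times\{\pm1\}$, and we
conclude by Lemma~\ref{lemm:so}.

In the other cases we may assume, after scaling, that the form is a sum of squares. Take
$\sG=\Spin_n$, and let $C$ be the kernel of $\Spin_n\to\SO_n$. Then $\sG^F/C=G$, and $G$ contains
the group $D$ of Lemma~\ref{lemm:so}. By Proposition~\ref{prop:lang},
$$
BG\sim(\Spin_n\times W)/\SO_n ,
$$
with the conjugation action on $\Spin_n$. We will see that $\SO_n$ acts generically freely on
$\Spin_n\times k^n$. By the no-name lemma we may then replace $W$ by $k^n$.

Write $x\in\SO_n$ as $(1+y)(1-y)^{-1}$, with $y$ skew-symmetric. The character of the full spin
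representation generates $k(\Spin_n)$ over $k(\SO_n)$. Its square is a constant multiple of
$\det(1+x)=2^n\det(1-y)^{-1}$. Hence $\Spin_n$ is equivariantly birational to
$$
t^2=\det(1-y),
$$
with $t$ invariant.

Put $r=\lfloor n/2\rfloor$. For $v\in k^n$ define $c_i$ and $b_j$ by
$$
f(X)=\det(X-y)=X^{n-2r}(X^{2r}+c_1X^{2r-2}+\dots+c_r),\qquad b_j=(v,y^{2j}v).
$$
For general $(y,v)$ the vectors $v,yv,\dots,y^{n-1}v$ form a basis. This identifies $k^n$ with
$k[X]/(f)$, and the form with $(g,h)\mapsto\lambda(g(-X)h(X))$. Here $\lambda$ kills odd powers
of $X$, and $\lambda(X^{2j})=b_j$. Conversely, general values of
$c_1,\dots,c_r,b_0,\dots,b_{n-r-1}$ define in this way a nondegenerate form for which $X$ is
skew. The pairs $(y,v)$ with these invariants correspond to the isometries from this form to
$k^n$. Thus
$$
(y,v)\mapsto(c_1,\dots,c_r,b_0,\dots,b_{n-r-1})
$$
is generically a torsor under $\mathsf O_n$.

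If $n$ is even, the $\SO_n$-invariant functions are obtained by adjoining the Pfaffian of $y$.
Its square is $c_r$, so it replaces $c_r$ as a coordinate. If $n$ is odd, they are obtained by
adjoining $w=\det(v,yv,\dots,y^{n-1}v)$, whose square is the Gram determinant. Since $X\mid f$,
the coordinate $b_0$ occurs in the Gram matrix only as the entry $(v,v)$. Its cofactor is the
Gram determinant of the image of $y$, which is generically nonzero. So $w$ replaces $b_0$ as a
coordinate.

In both cases the field of $\SO_n$-invariants is rational, with $c_1$ among its coordinates.
Now adjoin $t$, and eliminate $c_1$ by means of
$$
t^2=1+c_1+\dots+c_r .
$$
The resulting field is rational. (A similar elimination ends the proof in \cite{stz}.)

Assume now that $q$ is even. Then $G=\sG^F$, where $\sG$ is the identity component of the
orthogonal group. Let $V$ be a faithful representation of $G$, and let $E$ be the $\sG$-torsor
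over $K=k(V)^G$ induced by the generic $G$-torsor. Since $F$ is the identity on $G$, we have
$F_*E\simeq E$. For sufficiently divisible $s$, the map $F^s$ is the Frobenius of the split form
of $\sG$, and $F^s_*E$ is the pullback of $E$ by the $q^s$-th power map of $K$. It follows that
$E$ is trivial provided it becomes trivial over the perfect closure of $K$.

Over a perfect field of characteristic two, a nondegenerate quadratic form of even dimension is
determined by its dimension and its Arf invariant. The form attached to $E$ has trivial Arf
invariant. Hence $E$ is trivial, and $(\sG\times V)/G$ is birational to $\sG\times V/G$. It is
also a vector bundle over $\sG/G$, which is isomorphic to $\sG$ by Lang's theorem. As in
\cite{bpt}, the rationality of $\sG$ now shows that $BG$ is stably rational.
\end{proof}

\begin{prop}
Let $G=\PSL_n^\epsilon(\F_q)$, with $m$ squarefree. Then $BG$ is retract rational, and it is
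stably rational if $m\le3$.
\end{prop}

\begin{proof}
The hypothesis means that $d=\gcd(n,q-\epsilon)$ is squarefree and prime to $n/d$; then $m=d$.
Take $\sG=\SL_n$, $C=\mu_d$ and $\sH=\SL_n/\mu_d$. The generic torsor $E$ defines an algebra $A$ of
exponent dividing $d$, and hence of index dividing $d$. We have $\sG_E=\SL_1(A)$.

We claim that $E/G$ has a $K$-point. Let $\gamma\in K^*/\Nrd(A^*)$ be its class. If $\gamma$
becomes trivial over an extension of degree $s$, then $\gamma^s=1$, because norms of reduced
norms are reduced norms. In particular $\gamma^d=1$. It is therefore enough to show, for each
prime $\ell\mid d$, that $E$ reduces to $G$ over an extension $K'$ of degree prime to $\ell$.

Choose $K'$ so that $A_{K'}$ is Brauer equivalent to a symbol algebra of degree $\ell$. The group
$\SL_\ell^\epsilon(\F_q)$ contains an irreducible extraspecial subgroup of order $\ell^3$. For odd
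$\ell$ it consists of monomial matrices with entries in $\mu_\ell$, and for $\ell=2$ it is $Q_8$.
Embed it diagonally in $\SL_n^\epsilon(\F_q)$, and let $S\simeq(\mathbb Z/\ell)^2$ be its image in
$G$. Some $S$-torsor over $K'$ gives the algebra $A_{K'}$.

An $\sH$-torsor over $K'$ with this algebra is unique. Indeed, by the central extension
$$
1\to\mu_{n/d}\to\sH\to\PGL_n\to1,
$$
such torsors form one orbit of $K'^*/K'^{*\,n/d}$, and reduced norms act trivially. Reduced norms
include all $\ell$-th powers, and $\ell$ is prime to $n/d$. Hence $E_{K'}$ reduces to $S$, which
proves the claim.

So $W/G$ is fibered over $W/\sH$ with generic fiber $\SL_1(A)$. The quotient of $\GL_n/\mu_d$ by
$\sH$ is $\Gm$. By Lemma~\ref{lemm:primary}, the base therefore has type
$$
B\sH\sim Z(n,d)\sim\prod_{\ell\mid d}Z_\ell .
$$
Write $A=M_s(\Delta)$, with $\Delta$ a division algebra. By Gaussian decomposition, each group
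$\SL_j(\Delta)$ is birational to the product of $\SL_1(\Delta)$ and an affine space.

If $d\le3$, the base is stably rational. The group $\SL_1(\Delta)$ then has rank at most two, and
so it is rational, by the rationality of its variety of maximal tori and of tori of dimension at
most two \cite{vos}. Hence $BG$ is stably rational.

In general, the base is retract rational, since $Z_\ell$ is so for prime $\ell$
\cite[Corollary 5.3]{saltman-retract}. By Wang's theorem \cite{wang}, $SK_1$ vanishes for algebras
of squarefree index. Thus the Whitehead group of $\SL_2(\Delta)$ is trivial over every extension of
$K$. An isotropic, simply connected, absolutely almost simple group over an infinite field with
this property is retract rational \cite[Th\'eor\`eme 5.9]{gille}. Finally, retract rationality is
transitive in towers of fields \cite[Theorem 4.2]{kang}.
\end{proof}

This completes the proof of Theorem~\ref{thm:pos}.

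\section{Reduction to finite subgroups}\label{sect:red}

The following is a case of a theorem of Chernousov, Gille and Reichstein \cite{cgr}.

\begin{lemm}\label{lemm:cgr}
Let $\sH$ be a connected reductive group over $k$ whose Weyl group $\mathcal W$ has order prime to
$p$. There is a finite subgroup $S\subset\sH(k)$ to which every $\sH$-torsor, over every field
$K\supset k$, reduces.
\end{lemm}

\begin{proof}
Let $\sT$ be a maximal torus, with normalizer $\sN$. Since $\sN(k)$ is locally finite, it has a
finite subgroup $S_0$ mapping onto $\mathcal W$. Choose $a$ prime to $p$ with
$S_0\cap\sT\subset\sT[a]$, and put
$$
S_1=S_0\cdot\sT[a],\qquad S=S_0\cdot\sT[a|\mathcal W|].
$$
Any $\sH$-torsor reduces to an $\sN$-torsor $E$. The varieties $E/S_1$ and $E/S$ are torsors under
the twists of $\sT/\sT[a]$ and $\sT/\sT[a|\mathcal W|]$. Identify both tori with $\sT_E$. Then the
class of $E/S$ is $|\mathcal W|$ times the class of $E/S_1$. The torus $\sT_E$ splits over an
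extension of degree dividing $|\mathcal W|$, so this class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ret}]
Put $\sH=\sG/C$, and let $S$ be as in Lemma~\ref{lemm:cgr}. Its preimage in $\sG(k)$ is finite, and
hence lies in $\sG(\F_{q_0})$ for some $q_0$. Let $q$ be a power of $q_0$ and $G=\sG(\F_q)/C$. The
generic $\sH$-torsor $E$ reduces to $S\subset G$. By Proposition~\ref{prop:lang}, the generic fiber
of
$$
\pi\colon W/G\to W/\sH
$$
is the connected reductive group $\sG_E$. Its $K$-points are Zariski dense, as $K$ is infinite.

Suppose that the identity of a dense open $U\subset W/G$ factors as
$$
U\xrightarrow{\ i\ }U'\xrightarrow{\ \rho\ }U,
$$
with $U'$ open in an affine space. Shrinking $U$ and $U'$, we may assume that $\pi$ is defined on
$U$. By density, $\pi$ has a rational section $\sigma$ whose image meets $U$. Then
$(\pi\rho)\circ(i\sigma)$ is the identity on a dense open subset of $W/\sH$. Therefore $B\sH$ is
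retract rational.
\end{proof}

\end{document}
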